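\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cc}{\mathsf{c}}

\begin{document}
\title{Free-space quantum key distribution over a turbulent high-loss channel without test bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Free-space quantum key distribution (QKD) must extract a key from the few detections that survive a lossy, fluctuating channel. Rejecting data below a prefixed transmittance threshold has allowed finite-size decoy-state BB84 to reach 40 dB of mean loss under turbulence. The accepted data are then pooled, and one basis is given up for testing. We replace this procedure by a prefixed table of scores, in which the sifted bits of both bases serve as key and as test data at once, and prove security against coherent attacks. We also prove a converse. For $N$ pulses and a secrecy parameter $\varepsilon$ with $\log(1/\varepsilon)/N$ fixed, no entropy estimate for the same source and receiver can improve our key length by more than $4\log_2(1/\varepsilon)+o(N)$ bits. Our finite-size loss scales as $\sqrt{N\log(1/\varepsilon)}$, whereas every protocol that gives up a basis loses order $N^{2/3}\log^{1/3}(1/\varepsilon)$, whatever its security proof. With the devices and block size of the 40 dB experiment, a single table gives more than 25,000 bits at 40 dB, 1,000 bits at 45 dB and 150 bits at 46 dB. These lengths are calculated at the expected counts, and are not measurements.
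\end{abstract}

\section{Introduction}

Progress in quantum computing threatens the public-key methods that protect present-day communication. Quantum key distribution (QKD), introduced with the BB84 protocol \cite{bb84}, is unaffected by this threat. Decoy states \cite{decoy} made BB84 practical with attenuated lasers, and finite-key proofs \cite{lim} made it possible to certify a key from a limited number of pulses. Free-space links carry these protocols beyond the reach of fiber.

In the atmosphere the transmittance fluctuates, and detections made during a fade are mostly noise. They can be rejected using count rates \cite{erven} or a classical probe \cite{vallone}. Wang, Xu and Lo showed that the rejection threshold can be chosen in advance, a method called prefixed-threshold real-time selection (P-RTS) \cite{prts}. It was demonstrated up to 19 dB of mean loss in \cite{mosch}, and up to 40 dB by Hassan \emph{et al.} \cite{hassan}. At such losses the key is limited by statistics.

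Finite-key analysis has since advanced in two directions. The first uses sharper tail bounds \cite{sharp}, martingales suited to non-stationary channels \cite{nonstat}, and joint decoy-state estimates \cite{tight}. The second assigns an additive score to each round and accumulates R\'enyi entropy. It includes quantum probability estimation \cite{qpe}, the work of Van Himbeeck and Brown described in \cite{fawzi}, and marginal-constrained entropy accumulation \cite{meat}, with applications to decoy states \cite{kamin} and time-varying channels \cite{fawzi}. The BB84 protocols in these works set test rounds aside. Distilling separate keys from the two bases \cite{lucamarini} and estimating parameters after error correction \cite{leverrier} are also known ideas. Optimal security exponents for single-photon BB84 were studied by Hayashi \cite{hayashi}.

In this work, we combine additive scores with estimation after error correction. Each detection is scored according to its transmittance, its intensity and its undisclosed error flag, and both bases are hashed into one key with one statistical penalty (Theorem~\ref{thm:sec}). Our main result (Theorem~\ref{thm:opt}) shows that this is optimal up to $O(\log 1/\varepsilon)$ bits. It also shows that the finite-size scaling is better than any analysis with a test basis can achieve. We then give an explicit table for the apparatus of \cite{hassan}, whose security can be checked by hand.

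\section{Theory}

In this section, we describe the channel, derive the key length, and compare it with the best that any analysis can certify. We write $\log$ for $\log_2$, $h$ for the binary entropy and $D$ for the relative entropy.

\subsection{Atmospheric Effect}

Following \cite{prts,hassan}, we take $\ln\eta$ to be normal with variance $\sigma^2$, where the transmittance $\eta$ has mean $\eta_o$. Bob uses the probe to give each time slot a \emph{tag} $t$ from a finite set. If tag $t$ stands for $\eta_-\le\eta<\eta_+$, its probability and mean transmittance are
\begin{equation}
\begin{split}
P_t&=G(x_-)-G(x_+),\\
\eta_t&=\eta_o\,[G(x_--\sigma)-G(x_+-\sigma)]/P_t ,
\end{split}\label{eq:tags}
\end{equation}
where $x_\pm=\sigma^{-1}\ln(\eta_\pm/\eta_o)+\sigma/2$ and $G$ is the standard normal tail. This model is used only to predict performance. In the security proof, Eve chooses the tags.

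\begin{table}[ht]
\centering
\textbf{Nomenclature}\\[1ex]
\begin{tabular}{r l}
\hline\hline\addlinespace[1ex]
$N$, $\ell$ & Number of pulses, final key length\\
$\mu_k$, $p_k$ & Intensities and their probabilities\\
$\tau_n$ & Probability of emitting $n$ photons\\
$o=(t,k,y)$ & Record of a slot: tag, intensity, outcome\\
$z$ & Phase error of a single-photon slot\\
$g$, $w$ & Score (observed) and credit (hidden)\\
$r$ & R\'enyi parameter, $0<r\le1$\\
$L$, $\delta$ & $\log(1/\varepsilon)$ and $L/N$\\
$\Lambda$ & Error-correction leakage per pulse\\
\addlinespace[1ex]\hline\hline
\end{tabular}
\end{table}

\subsection{Key Rate}

In each slot Alice chooses a uniform basis, a uniform bit, and intensity $\mu_k$ with probability $p_k$. She sends a phase-randomized coherent pulse, so that
\[
\tau_n=\sum_k p_ke^{-\mu_k}\frac{\mu_k^n}{n!},\qquad
p(k|n)=\frac{p_ke^{-\mu_k}\mu_k^n}{n!\,\tau_n}.
\]
Bob receives either nothing or a qubit, which he measures in a uniformly random basis. This is the usual squashing model of a 50:50 passive receiver with identical threshold detectors \cite{squash}. Double clicks in one arm are given a random bit, and clicks in both arms are discarded. All loss and detector noise are attributed to Eve, who may attack the pulses jointly.

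After transmission, Alice and Bob announce the tags, the detected slots, the bases and the intensities. The \emph{record} of a slot is $o=(t,k,y)$. Here $y=\emptyset$ means no detection, $y=\times$ means a detection with different bases, and $y=0$ or $1$ means a sifted bit without or with an error. A prefixed set $\mathcal K$ of pairs $(t,k)$ selects the \emph{key slots} among the sifted ones. Alice's bits in the key slots, in both bases, form the raw key.

A single-photon key slot has a phase error $z\in\{0,1\}$, which is the error that would have occurred had both parties used the other basis. We put $z=0$ in all other slots. Choose numbers $\phi(o)\in(0,1)$, and set $\gamma(1|o)=\phi(o)$ and $\gamma(0|o)=1-\phi(o)$. The \emph{credit} of a slot is
\begin{equation}
w=\begin{cases}1&\text{key slot with } n=0,\\
1+\log\gamma(z|o)&\text{key slot with } n=1,\\
0&\text{otherwise.}\end{cases}\label{eq:w}
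\end{equation}

An \emph{elementary attack} $j$ on an $n$-photon slot fixes the tag and either blocks the slot ($y=\emptyset$) or passes it. In both cases $k$ is drawn independently from $p(k|n)$. A passed slot has $y=\times$ with probability $1/2$. Otherwise it is sifted, and:
\begin{itemize}
\item for $n=0$, $y$ is uniform;
\item for $n=1$, the attack selects $(y,z)=(0,0)$, or $(1,1)$, or an equal mixture of $(0,1)$ and $(1,0)$;
\item for $n\ge2$, the attack selects $y$.
\end{itemize}
A table of real \emph{scores} $g(o)$ is \emph{admissible} for $r\in(0,1]$ if, for some choice of $\phi$,
\begin{equation}
\sum_{n\ge0}\tau_n\max_j\,\E_{n,j}\big[2^{r(g-w)}\big]\le1 .\label{eq:adm}
\end{equation}

The post-processing is as follows. Alice sends a syndrome of $\lambda_{\rm EC}$ bits, with $\lambda_{\rm EC}$ determined by the announcements, and a two-universal verification hash of $\lambda_{\rm V}=\lceil\log(1/\varepsilon_{\rm cor})\rceil$ bits. She also discloses any bits outside the raw key that the scores require. Bob decodes, and sets $\ell=0$ if verification fails. Otherwise he has located his errors, and computes $S=\sum_i g(o_i)$ privately. He announces only
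\begin{equation}
\ell=\Big\lfloor S-\lambda_{\rm EC}-\lambda_{\rm V}-\log(N+1)-\Big(1+\frac1r\Big)L\Big\rfloor ,\label{eq:ell}
\end{equation}
clipped to $[0,N]$. Both parties hash to $\ell$ bits with a pairwise independent family.

The secrecy parameter is the trace distance between the final state and the state in which Alice's key is replaced by an independent uniform string of the announced length.

\begin{theorem}\label{thm:sec}
With an admissible table, the protocol is $\varepsilon_{\rm cor}$-correct and $(\varepsilon+\varepsilon_{\rm cor})$-secret against coherent attacks.
\end{theorem}

\begin{proof}
Put $\alpha=1+r$, $s=r/\alpha$ and $\beta=1/(1+s)$. Let $H_\alpha$ be the optimized sandwiched R\'enyi conditional entropy. We use two published results.

The first is due to Dupuis \cite{dupuis}. Let Eve hold the subnormalized state $\rho_a$ when the raw key is $a$, and let $\omega$ be a state whose support contains all the $\rho_a$. Pairwise independent hashing to $\ell$ bits leaves a distance of at most
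\begin{equation}
2^{s\ell}\Big(\sum_a b_a\Big)^{1/\alpha},\quad
b_a=\tr\big[(\omega^{-s/2}\rho_a\,\omega^{-s/2})^\alpha\big].\label{eq:dup}
\end{equation}
Both sides are homogeneous in $\rho$, so normalization is not needed. For a normalized state, $\inf_\omega\sum_ab_a=2^{-rH_\alpha(A|E)}$.

The second is the uncertainty relation \cite{ml}. If $A$ and $A'$ are the outcomes of measuring $n_1$ qubits in conjugate bases, then $H_\alpha(A|E)+H_\beta(A'|B)\ge n_1$.

Correctness follows from the verification hash. For secrecy, we modify the protocol so that $\ell=0$ whenever Bob decodes wrongly. This changes the outcome with probability at most $\varepsilon_{\rm cor}$, and hence the distance by at most $\varepsilon_{\rm cor}$.

\emph{Step 1: hashing.} In single-photon slots, let Alice send half of a Bell pair and measure her half later. Give Eve a classical variable $\cc$ consisting of:
\begin{itemize}
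\item the announcements, the photon numbers, and the randomness used in error correction and verification;
\item both parties' bits in all slots except the key slots with $n\le1$;
\item Bob's bits in the $n_0$ vacuum key slots;
\item the flags $y$ of the $n_1$ single-photon key slots, obtained by a two-qubit parity measurement that commutes with the local measurements.
\end{itemize}
Given $\cc$, the unknown part of the raw key is $a=(a^0,a^1)$. The vacuum part $a^0$ is uniform and independent of everything else, and $S$ is a function of $\cc$ and $a^0$.

The message $F$, made of the syndrome, the hash value and $\ell$, is a function of $\cc$ and $a$. It takes at most $T=2^{\lambda_{\rm EC}+\lambda_{\rm V}}(N+1)$ values. When $\ell\ge1$, \eqref{eq:ell} gives $2^{s\ell}\le\varepsilon T^{-s}2^{sS}$. We apply \eqref{eq:dup} to each value of $F$, with $b_{a^1}$ built from Eve's states given $\cc$. The distance given $\cc$ obeys
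\begin{align*}
\Delta_\cc&\le\varepsilon T^{-s}\sum_F\Big(\sum_{a:\,F(a)=F}2^{rS-\alpha n_0}\,b_{a^1}\Big)^{1/\alpha}\\
&\le\varepsilon\Big(\sum_a2^{rS-\alpha n_0}\,b_{a^1}\Big)^{1/\alpha},
\end{align*}
where the second line is H\"older's inequality with $1-1/\alpha=s$. Optimizing $\omega$ gives
\[
\Delta_\cc\le\varepsilon\Big(\E\big[2^{r(S-n_0)}\big|\cc\big]\,2^{-rH_\alpha(A^1|E)}\Big)^{1/\alpha}.
\]

\emph{Step 2: phase errors.} Let $P(\mathbf z)$ be the law of the string of phase errors given $\cc$, and let $\gamma(\mathbf z)=\prod_i\gamma(z_i|o_i)$. The uncertainty relation and data processing give $H_\alpha(A^1|E)\ge n_1-H_\beta(\mathbf z)$. Since $\gamma$ is a probability distribution, H\"older's and Jensen's inequalities give
\[
2^{sH_\beta(\mathbf z)}=\Big(\sum_{\mathbf z} P(\mathbf z)^\beta\Big)^{1+s}
\le\E\gamma^{-s}\le\big(\E\gamma^{-r}\big)^{s/r}.
\]
With $W=\sum_iw_i=n_0+n_1+\log\gamma(\mathbf z)$, it follows that $\Delta_\cc^\alpha\le\varepsilon^\alpha\E[2^{r(S-W)}|\cc]$. Averaging over $\cc$,
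\begin{equation}
\Delta\le\varepsilon\big(\E\,2^{r(S-W)}\big)^{1/\alpha}.\label{eq:moment}
\end{equation}

\emph{Step 3: the expectation.} Measuring both $y$ and $z$ is a Bell measurement, whichever basis was chosen \cite{shor}. We can therefore generate $(S,W)$ in the following order. Alice draws the photon numbers and prepares the states, and Eve acts. Every detected single-photon pair is measured in the Bell basis. Every detected multi-photon slot is measured in Alice's basis, and the result is used only if the slot is later sifted. At this point each slot has an elementary attack $j_i$.

Only now do we draw the intensities, Bob's bases, Alice's bases for $n\le1$, and Alice's bits for $n=0$. These variables are independent between slots given the photon numbers, and Eve had no access to them. A change of basis exchanges $y$ and $z$, which produces the equal mixture for $n=1$. Given all $(n_i,j_i)$, the expectation of $2^{r(S-W)}$ is thus $\prod_i\E_{n_i,j_i}2^{r(g-w)}$. Bound each factor by its maximum over $j$, and average over the independent $n_i$. Condition \eqref{eq:adm} gives $\E\,2^{r(S-W)}\le1$, so $\Delta\le\varepsilon$.
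\end{proof}

\subsection{Optimality}

A \emph{strategy} $\pi$ chooses a random elementary attack for each $n$. Let $P_\pi$ be the resulting law of $(\hat n,o,z)$, where $\hat n=\min(n,2)$. These laws form a compact convex set on a finite alphabet, and \eqref{eq:adm} states that $\E_{P_\pi}2^{r(g-w)}\le1$ for all $\pi$.

We assume that the honest channel treats slots independently and is symmetric in bases and bit values. We also assume that its record law $P_h$ arises from a strategy giving positive weight to every elementary attack. Loss, misalignment and dark counts produce such a channel.

For a law $Q$ of $(\hat n,o,z)$, define the convex function
\[
H(Q)=\sup_\phi\E_Qw=Q(\text{key slot},\,\hat n\le1)-H_Q(z|\hat n,o),
\]
which lies in $[0,1]$. Let $\mathcal Q$ be the set of laws whose record marginal is $P_h$, and put
\begin{equation}
\Phi(\delta)=\min\{H(Q):\,Q\in\mathcal Q,\ \min_\pi D(Q\|P_\pi)\le\delta\}.\label{eq:Phi}
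\end{equation}
The function $\Phi$ is convex and nonincreasing, and hence continuous for $\delta>0$. We use the standard leakage model: $\Lambda$ is $f_{\rm EC}\ge1$ times the entropy per pulse of the raw key given Bob's bits, the tags and the intensities. The infinite-key rate is $R_\infty=\Phi(0)-\Lambda$.

A \emph{competing protocol} has the same intensities, tags, set $\mathcal K$ and receiver, but Alice may choose the rectilinear basis with any probability $q_x$. Its raw key uses either that basis alone ($\kappa=q_x$) or both bases ($\kappa=1$). It announces a length $M\le N$, computed by any rule from all the data. It maps the raw key to $M$ bits by any publicly chosen function, and these bits must be secret before error correction. Its key length is $M$ minus the leakage, which is at least $\kappa\Lambda$ per pulse.

Any proof that bounds the entropy of the raw key and then subtracts the leakage has this form. This includes P-RTS and the methods of \cite{lim,sharp,nonstat,tight,kamin,fawzi} applied to this source and receiver.

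\begin{theorem}\label{thm:opt}
Fix $\delta>0$, put $\varepsilon=\varepsilon_{\rm cor}=2^{-N\delta}$, and let $N\to\infty$. Let $R$ be the supremum of the rates that admissible tables reach with probability tending to one. Let $R'$ be any rate that a $2\varepsilon$-secret competing protocol reaches with probability not tending to zero. Then:
\begin{enumerate}[(a)]
\item $R\ge\Phi(\delta)-\Lambda-3\delta$.
\item $R'\le\kappa\,[\Phi(\delta)-\Lambda]+\delta$.
\item Suppose $R_\infty>0$. There are constants $c_1,c_2>0$, independent of $q_x$, such that for all small $\delta$ and every competing protocol that uses one basis,
\[
R\ge R_\infty-c_1\delta^{1/2},\qquad R'\le R_\infty-c_2\delta^{1/3}.
\]
\end{enumerate}
\end{theorem}

The upper bounds rest on the following lemma. Call an attack \emph{simple} if Eve treats each slot independently as follows. She measures $n$, chooses a tag, and decides whether to block. An unblocked vacuum is replaced by a maximally mixed qubit. From a multi-photon pulse she keeps one photon and forwards another, with or without flipping it in both bases. A single photon undergoes a Pauli channel, whose purification she keeps. Every strategy $\pi$ is realized by a simple attack.

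\begin{lemma}\label{lem}
Let $P$ be the law of all the variables of one slot under a simple attack. Let $w'$ be the credit \eqref{eq:w}, with $\gamma$ equal to the law of $z$ under $P$ given the record and the basis, and with $w'=0$ outside the raw key. Suppose that a law $Q$ has the honest marginal on Alice's and Bob's data, and that $D(Q\|P)<\delta$. Then for every $\xi>0$, the honest probability that $M>N(\E_Qw'+\delta+\xi)$ tends to zero.
\end{lemma}

\begin{proof}
After the announcements, Eve learns the multi-photon bits and the flags $y$ of the single-photon raw-key slots. Let $\cc$ collect these, the photon numbers, the choice of hash function, and all public data other than $M$.

Given $\cc$, the remaining $n_0+n_1$ bits $a$ of the raw key are uniform. Up to phases independent of $a$, Eve's register is in the state
\[
|\psi_a\rangle=\sum_{\mathbf z}\sqrt{P(\mathbf z|\cc)}\,(-1)^{a^1\cdot\mathbf z}|\mathbf z\rangle .
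\]
Its average over $a$ is diagonal, with entries $P(\mathbf z|\cc)$. The total credit is $W'=n_0+n_1+\log P(\mathbf z|\cc)$.

For each length $m$, let $\Pi$ project onto the strings $\mathbf z$ with $W'\le m-L$. Let $\Gamma$ project onto the span of the vectors $|K_m(a)\rangle\otimes\Pi|\psi_a\rangle$, where $K_m(a)$ is the output. Consider the test that measures $\Gamma$ when $M=m$.

On the real state, the test accepts with probability $\Pr_P[W'\le M-L]$. On the ideal state, use $\operatorname{rank}\Gamma\le2^{n_0+n_1}$. Each $m$ then contributes at most
\[
2^{n_0+n_1}\,2^{-m}\,2^{m-L-n_0-n_1}=\varepsilon .
\]
Secrecy therefore requires $\Pr_P[W'\le M-L]\le(N+3)\varepsilon$.

Choose $\delta'$ with $D(Q\|P)<\delta'<\delta$. Under $Q^{N}$, with probability tending to one, $W'\le N(\E_Qw'+\xi)$ and the likelihood ratio $Q^N/P^N$ is at most $2^{N\delta'}$. Also, $M$ has its honest distribution under $Q^N$. The probability in the statement is thus at most $o(1)+2^{N\delta'}(N+3)2^{-N\delta}$, which tends to zero.
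\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
(a) We use the reverse information projection known from hypothesis testing \cite{safe}. Fix $r$ and $\phi$, and put $m_\pi(o)=\sum_{\hat n,z}P_\pi(\hat n,o,z)2^{-rw}$. Let $\pi^*$ minimize $\sum_oP_h(o)\log[P_h(o)/m_\pi(o)]$, and define
\begin{equation}
2^{rg(o)}=P_h(o)/m_{\pi^*}(o).\label{eq:gopt}
\end{equation}
The derivative of the objective from $\pi^*$ towards any $\pi$ is nonnegative. This says that $\sum_om_\pi(o)2^{rg(o)}\le1$, so $g$ is admissible. By the log-sum inequality,
\[
\E_{P_h}g=\min_{\pi,\,Q\in\mathcal Q}\big[\E_Qw+D(Q\|P_\pi)/r\big].
\]
The bracket is concave in $\phi$, and convex and lower semicontinuous in $(P_\pi,Q)$. By Sion's minimax theorem \cite{sion}, its value can be brought arbitrarily close to $\min[H(Q)+D(Q\|P_\pi)/r]$ by choosing $\phi$.

Let $-\theta\le0$ be a subgradient of $\Phi$ at $\delta$, and take $1/r=\theta+1$. Every pair $(\pi,Q)$, with $D=D(Q\|P_\pi)$, satisfies $H(Q)\ge\Phi(\delta)-\theta(D-\delta)$. The minimum is therefore at least $\Phi(\delta)+\theta\delta$. In \eqref{eq:ell} we subtract $\Lambda+\delta+(\theta+2)\delta+o(1)$ per pulse, and the law of large numbers gives (a).

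(b) Take $(\pi,Q)$ attaining $\Phi(\delta')$ for some $\delta'<\delta$. Under the attack $\pi$, Alice's basis, her bit, and Bob's bit in mismatched slots are independent of $(\hat n,o,z)$, for every $q_x$. Extend $Q$ by the same independent variables. The extension has the honest marginal and the same relative entropy, and $\E_Qw'\le\kappa H(Q)$. Apply Lemma~\ref{lem}, subtract $\kappa\Lambda$, and let $\delta'\to\delta$.

(c) Let $(\pi,Q)$ attain $\Phi(\delta)$, and take $\gamma$ to be the conditional law of $z$ under $P_\pi$. For $0<x\le1/2$,
\begin{align*}
H(Q)\ge\E_Qw&\ge-\big(\delta+\log\E_{P_\pi}2^{-xw}\big)/x\\
&\ge H(P_\pi)-\delta/x-O(x).
\end{align*}
The second inequality is the variational formula for $D$. The third is a Taylor expansion, which is uniform in $\pi$ because $\gamma^{1/2}\log^2\gamma$ is bounded. We take $x=\sqrt\delta$.

By Pinsker's inequality, the record law of $\pi$ is within $O(\sqrt\delta)$ of $P_h$. The honest strategy has full support, so $P_h$ lies in the relative interior of the set of record laws. Mixing $\pi$ with weight $O(\sqrt\delta)$ of a suitable strategy therefore reproduces $P_h$ exactly. Convexity of $H$ gives $\Phi(0)\le H(P_\pi)+O(\sqrt\delta)$. Hence $\Phi(\delta)\ge\Phi(0)-O(\sqrt\delta)$, and (a) gives the bound on $R$.

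For the bound on $R'$, start from a strategy attaining $\Phi(0)$, and let $H_1$ be the single-photon part of $\Phi(0)$. The vacuum part is at most $\Lambda$, because Bob has no information on those bits. Thus $H_1\ge R_\infty>0$.

Let Eve additionally apply a rectilinear phase flip to each passed single photon, with probability $u\le1/2$. The data from Alice's rectilinear slots are unchanged. In her diagonal slots the probabilities change by $O(u)$, and the vacuum contribution keeps them bounded away from zero. Let $Q$ have the honest marginal, and the conditional law of the hidden variables given by this attack. Then $D(Q\|P)\le C(1-q_x)u^2$ for a constant $C$.

A phase-error probability $\phi$ becomes $(1-2u)\phi+u$, whose entropy is at least $(1-2u)h(\phi)+2u$ by concavity. So $\E_Qw'\le q_x[\Phi(0)-2uH_1]$. Choose $u=\min\{1/2,\sqrt{\delta/[2C(1-q_x)]}\}$. Lemma~\ref{lem} gives
\[
R_\infty-R'\ge(1-q_x)R_\infty+2q_xuH_1-\delta .
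\]
If $1-q_x\ge\delta^{1/3}$, the first term is at least a constant times $\delta^{1/3}$. Otherwise the second term is.
\end{proof}

\section{Setup}

We apply Theorem~\ref{thm:sec} to the apparatus of \cite{hassan}, with $N=3\times10^{10}$ and $\sigma=1$. Bob's overall efficiency is $\eta_B=0.42\times0.8$, and the misalignment is $e_d=10^{-3}$. The four dark-count probabilities agree within their quoted uncertainties. We treat them as equal, with sum $Y_o=2.61\times10^{-6}$. From \cite{mosch} we take $f_{\rm EC}=1.16$, $\varepsilon_{\rm cor}=10^{-15}$ and $\varepsilon+\varepsilon_{\rm cor}=10^{-10}$.

Alice uses unbiased bases and a single decoy \cite{rusca}, with $\mu_1=0.7$ and $\mu_2=0.175$. We choose $p_2/p_1=\frac43e^{-0.525}$, so that $p_1\approx0.55905$ and
\[
p(2|n)=\frac{4}{4+3\cdot4^n}=\frac47,\ \frac14,\ \frac1{13},\ \dots
\]
Bob assigns tag 1 when $10^{-3.9}\le\eta<10^{-3.6}$ and tag 2 when $\eta\ge10^{-3.6}$. Both intensities enter the raw key for these tags. Slots with lower transmittance are rejected in real time, as in P-RTS. Rejected and undetected slots have score zero. The remaining scores are listed in Table~\ref{tab:scores}.

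\begin{table}[ht]
\caption{Prefixed scores for $r=0.05$, given as $U_k^y=2^{rg(t,k,y)}$.}
\label{tab:scores}
\centering
\begin{tabular}{cccccc}
\hline\hline\addlinespace[1ex]
Tag & $\phi$ & $k$ & $U_k^\times$ & $U_k^0$ & $U_k^1$\\
\addlinespace[1ex]\hline\addlinespace[1ex]
1 & 0.07 & 1 & 0.9840 & 1.0020 & 0.8365\\
  &      & 2 & 1.0687 & 1.0986 & 1.0285\\
2 & 0.04 & 1 & 0.9837 & 1.0016 & 0.7808\\
  &      & 2 & 1.0739 & 1.1019 & 1.0570\\
\addlinespace[1ex]\hline\hline
\end{tabular}
\end{table}

To verify \eqref{eq:adm}, we show that no elementary attack has expectation above one. Blocked and rejected slots give exactly one. Write $\langle\cdot\rangle_n$ for the average over $p(k|n)$, and put $a_0=[2(1-\phi)]^{-r}$ and $a_1=(2\phi)^{-r}$. The pair $(a_0,a_1)$ is $(0.9694476,\,1.1033000)$ for tag 1 and $(0.9679099,\,1.1346071)$ for tag 2.

Table~\ref{tab:check} lists the attacks with $n\le1$ and the error-free attack with $n=2$. An error in a multi-photon slot lowers the expectation, since $U_k^1<U_k^0$. So does a larger $n$, since $p(2|n)$ decreases and $U_2^\times+U_2^0>U_1^\times+U_1^0$. The table is therefore admissible.

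\begin{table}[ht]
\caption{Expectations $\E_{n,j}2^{r(g-w)}$, rounded upwards.}
\label{tab:check}
\centering
\begin{tabular}{lcc}
\hline\hline\addlinespace[1ex]
Expectation & Tag 1 & Tag 2\\
\addlinespace[1ex]\hline\addlinespace[1ex]
$\langle 2U^\times+2^{-r}(U^0+U^1)\rangle_0/4$ & 0.999993 & 0.999997\\
$\langle U^\times+a_0U^0\rangle_1/2$ & 0.999987 & 0.999990\\
$\langle 2U^\times+a_1U^0+a_0U^1\rangle_1/4$ & 0.999995 & 0.999988\\
$\langle U^\times+a_1U^1\rangle_1/2$ & 0.990522 & 0.985248\\
$\langle U^\times+U^0\rangle_2/2$ & 0.999974 & 0.999977\\
\addlinespace[1ex]\hline\hline
\end{tabular}
\end{table}

\section{Analysis}

Detection probabilities here are of order $10^{-4}$, so we use the usual channel model to first order in $\eta$ and $Y_o$. Put $\rho_t=\eta_B\eta_t/Y_o$. A slot with tag $t$ and intensity $\mu_k$ is detected with probability $Y_o(1+\mu_k\rho_t)$. Half of the detections are sifted, and their error rate is
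\[
e_{t,k}=\frac{1/2+e_d\mu_k\rho_t}{1+\mu_k\rho_t}.
\]
Write $g^y_k=g(t,k,y)$. In units of $Y_o$, the mean score and the leakage per slot of tag $t$ are
\begin{align*}
\bar g_t&=\sum_kp_k\Big[\frac{\mu_k\rho_t}{2}\big(g_k^\times+(1-e_d)g_k^0+e_dg_k^1\big)\\
&\qquad\qquad+\frac14\big(2g_k^\times+g_k^0+g_k^1\big)\Big],\\
\bar\lambda_t&=\frac{f_{\rm EC}}2\sum_kp_k(1+\mu_k\rho_t)\,h(e_{t,k}).
\end{align*}
Table~\ref{tab:scores} gives $\bar g_1=0.09778\rho_1-0.0308$ and $\bar g_2=0.10219\rho_2-0.1854$.

The other terms of \eqref{eq:ell} cost $50+34.8+697.6$ bits. Allowing five bits for rounding, the key length at the expected counts satisfies
\begin{equation}
\ell\ge\sum_{t=1,2}NY_oP_t\,(\bar g_t-\bar\lambda_t)-788 .\label{eq:final}
\end{equation}
Table~\ref{tab:keys} evaluates this bound using \eqref{eq:tags}.

\begin{table}[ht]
\caption{Calculated key lengths. ``Bits'' is the summand of \eqref{eq:final}.}
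\label{tab:keys}
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{ccrrccrr}
\hline\hline\addlinespace[1ex]
Loss & $t$ & $NY_oP_t$ & $\rho_t$ & $\bar g_t$ & $\bar\lambda_t$ & Bits & $\ell\ge$\\
\addlinespace[1ex]\hline\addlinespace[1ex]
40 dB & 1 & 12134 & 22.39 & 2.158 & 1.676 & 5854 & \\
      & 2 & 6080 & 55.85 & 5.521 & 2.095 & 20836 & 25800\\
45 dB & 1 & 1949 & 21.43 & 2.065 & 1.658 & 794 & \\
      & 2 & 395.5 & 46.70 & 4.587 & 2.005 & 1021 & 1000\\
46 dB & 1 & 1160 & 21.25 & 2.047 & 1.654 & 456 & \\
      & 2 & 198.5 & 45.58 & 4.472 & 1.993 & 492 & 150\\
\addlinespace[1ex]\hline\hline
\end{tabular}
\end{table}

For comparison, consider the 40 dB settings of \cite{hassan}: $q_x=0.677$, intensities $(0.701,0.281,0)$ with probabilities $(0.246,0.490,0.264)$, and threshold $3\times10^{-4}$. In the same model, the accepted slots have $P_t=0.05495$ and $\rho_t=64.36$. Suppose that the vacuum and single-photon contributions were known exactly, and drop every finite-size term from the key formula used there. That formula then gives
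\[
\tfrac12q_xNY_oP_t\,(0.756+11.499-4.076)\approx1.2\times10^4\ \text{bits},
\]
where the three terms are the vacuum contribution, the single-photon contribution after privacy amplification, and the leakage.

From Theorem~\ref{thm:opt} and Table~\ref{tab:keys}, we conclude:
\begin{enumerate}[(i)]
\item The same devices and block size support a key at 46 dB, where the mean transmittance is four times lower than in \cite{hassan}. At 40 dB our finite key is more than twice the fluctuation-free value above. The intensities and the table are the same at all three losses. At 46 dB the score fluctuates by an amount comparable to the key length, so some runs will return no key. This does not affect security.
\item Parts (a) and (b) of Theorem~\ref{thm:opt} give
\[
R\ge(R'-\delta)/\kappa-3\delta
\]
for every choice of intensities and accepted tags. Up to $O(\delta)$, we therefore gain a factor of at least $1/q_x$ over any analysis with a test basis, and no analysis that uses both bases can do better than ours. Part (c) shows that raising $q_x$ cannot close the gap.
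\item Part (b) is a limit statement. It also bounds a formula at finite $N$ if that formula certifies at least $J$ times as much key, up to $o(J)$, when $N$ and $L$ are both multiplied by $J$. It does not bound the lower-order gains of exact tail inversions in short blocks \cite{sharp,tight}, and we have not evaluated those methods numerically for this channel.
\end{enumerate}

\section{Conclusion}

We gave a finite-key post-processing method for decoy-state BB84 over a turbulent channel, in which a prefixed table of scores replaces pooled estimates and a disclosed test basis. It is secure against coherent attacks and against a manipulated probe. At a fixed security exponent it is optimal up to $O(\log1/\varepsilon)$ bits, and it reduces the finite-size loss from order $N^{2/3}$ to order $N^{1/2}$. For the apparatus of \cite{hassan}, it predicts a key at up to 46 dB of mean loss.

The results assume phase randomization, exact intensities, the squashing model and the standard leakage model. The converse concerns a balanced receiver, one-way error correction and untrusted detector noise. It does not limit biased receivers, noisy preprocessing, advantage distillation, or protocols that trust the dark counts, and extending the scores to these cases is a natural next step. An experimental test would need new settings for the basis and intensity modulators, and the post-processing described here.

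\end{document}
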